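# Sharp Ando–Hiai majorization for Lim–Pálfia power means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomamichel proved that the Lim–Pálfia power mean $P_r(A_1,\dots,A_m)$ of order $-1\le r<0$ is weakly log-majorized by the scalar power means of the ordered eigenvalues of the $A_j$. We prove the stronger relation $P_r\prec_{w\log}(\sum_j w_jA_j^r)^{1/r}$. It is an endpoint case of our main theorem: for every $q\ge1$, the matrix $P_{r/q}(A_1^q,\dots,A_m^q)^{1/q}$ is weakly log-majorized by $P_r(A_1,\dots,A_m)$ if $r<0$, and weakly majorized by it if $r>0$. Both statements are optimal in the scale of power majorizations. As consequences, we solve a problem of Jeong and Kim, and we prove the Bhatia–Lim–Yamazaki inequality for all unitarily invariant norms, all orders in $(0,1]$ and any number of matrices.

## 1. Introduction

Matrices are complex and $n\times n$. If $X$ has real spectrum, its eigenvalues are written $\lambda_1(X)\ge\dots\ge\lambda_n(X)$. For decreasingly ordered real vectors, $x\prec_w y$ means that $\sum_{i\le k}x_i\le\sum_{i\le k}y_i$ for all $k$. For positive vectors, $x\prec_{w\log}y$ means $\log x\prec_w\log y$. Between matrices, these relations refer to the eigenvalue vectors.

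Fix a positive probability vector $(w_j)_{j=1}^m$. Let $\mathbf A=(A_j)_{j=1}^m$ be a tuple of positive definite matrices, and write $\mathbf A^q=(A_j^q)_j$. For $0<|r|\le1$, the Lim–Pálfia power mean $P_r(\mathbf A)$ [LP] is the unique $X>0$ such that
$$\sum_j w_j\,(X^{-1/2}A_jX^{-1/2})^r=I. \tag{1}$$
For $r>0$ this is the usual equation $X=\sum_jw_j\,X\#_rA_j$, where $X\#_rA=X^{1/2}(X^{-1/2}AX^{-1/2})^rX^{1/2}$. For $r<0$ it is equivalent to the usual definition $P_r(\mathbf A)=P_{-r}(\mathbf A^{-1})^{-1}$.

We compare $P_r$ with the quasi-arithmetic and log-Euclidean means
$$Q_r(\mathbf A)=\Big(\sum_jw_jA_j^r\Big)^{1/r},\qquad Q_0(\mathbf A)=\exp\Big(\sum_jw_j\log A_j\Big),$$
and with the vector $\mu$ whose entries are $\mu_i=\big(\sum_jw_j\lambda_i(A_j)^r\big)^{1/r}$.

### 1.1 Previously known results

**Negative orders.** Solving a problem of Hiai and Lim [HL, Problem 7.7 of the arXiv version], Tomamichel [T, Theorem 1.1] proved
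$$\lambda(P_r(\mathbf A))\prec_{w\log}\mu\qquad(-1\le r<0). \tag{2}$$
Jeong and Kim [JK, Proposition 3.3] had proved
$$P_r(\mathbf A)\prec_{w\log}Q_0(\mathbf A)\qquad(-1\le r<0). \tag{3}$$
They posed as an open problem [JK, Remark 3.11] whether
$$P_r(\mathbf A^b)^{1/b}\prec_{w\log}P_r(\mathbf A^a)^{1/a}\qquad(-1\le r<0,\ 0<a\le b), \tag{4}$$
and they proved the corresponding inequality for the largest eigenvalue.

**Positive orders.** Hiai and Lim proved $\lambda(P_r(\mathbf A))\prec_w\mu$ [HL, Proposition 7.5 of the arXiv version]. Bhatia, Lim and Yamazaki [BLY] studied the question whether
$$|||P_r(\mathbf A)|||\le|||Q_r(\mathbf A)|||\qquad(0<r\le1) \tag{5}$$
holds for unitarily invariant norms. The operator norm case is due to Lim and Yamazaki [LY]. Schatten $p$-norms with $p\ge1$ were treated in [BLY] and by Dinh, Dumitru and Franco [DDF]. Recently Vuong, Nguyen and Dinh [VND] proved (5) for all unitarily invariant norms in the case $m=2$, $r=1/2$.

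**Ando–Hiai inequalities.** The Karcher mean $G=\lim_{r\to0}P_r$ satisfies $G(\mathbf A^q)^{1/q}\prec_{w\log}G(\mathbf A)$ for $q\ge1$, with equal determinants [AH, Y]. The proof uses the fact that $G$ commutes with antisymmetric tensor powers, which power means do not. Comparisons of the extreme eigenvalues of $P_{r/q}(\mathbf A^q)^{1/q}$ and $P_r(\mathbf A)$ are in [LY, HSW1]. Related two-variable results are in [HSW2, §3.3].

### 1.2 New results

**Theorem A.**

(a) *If $-1\le r<0$, then*
$$\frac1k\sum_{i=1}^k\left(\frac{\lambda_i(P_r(\mathbf A))}{\lambda_i(Q_r(\mathbf A))}\right)^{|r|}\le1\qquad(1\le k\le n),$$
*and*
$$\lambda(P_r(\mathbf A))\ \prec_{w\log}\ \lambda(Q_r(\mathbf A))\ \prec_{w\log}\ \mu. \tag{6}$$

(b) *If $0<r\le1$, then $P_r(\mathbf A)^r\prec_w\sum_jw_jA_j^r$. In particular, (5) holds for every unitarily invariant norm.*

The new relation in (6) is the first one; the second is elementary. Thus (6) strengthens (2). It also strengthens (3), because operator concavity of the logarithm gives $\log Q_r\le\log Q_0$ for $r<0$.

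Unlike (2) and (3), the new bound is an equality for every commuting tuple, and the gain can be arbitrarily large. Take $A_1=\operatorname{diag}(a,1)$ and $A_2=\operatorname{diag}(1,a)$ with equal weights and $a>1$. Then $Q_r\le2^{1/|r|}I$ for $r<0$, whereas $\mu=(a,1)$ and $Q_0=\sqrt a\,I$.

Theorem A is an endpoint case of the following main result.

**Theorem B.** *Let $0<|r|\le1$ and $q\ge1$, and put*
$$Y=P_r(\mathbf A),\qquad Z=P_{r/q}(\mathbf A^q)^{1/q}. \tag{7}$$

(a) *If $r<0$, then $\sum_{i=1}^k(\lambda_i(Z)/\lambda_i(Y))^{|r|}\le k$ for $1\le k\le n$. In particular, $Z\prec_{w\log}Y$.*

(b) *If $r>0$, then $Z\prec_wY$.*

**Corollary C.** *The Jeong–Kim relation (4) holds.*

To state optimality, put $\phi_\gamma(x)=(x^\gamma-1)/\gamma$ for $\gamma\ne0$, and $\phi_0=\log$. The relation $\phi_\gamma(Z)\prec_w\phi_\gamma(Y)$ becomes stronger as $\gamma$ decreases. It is weak majorization at $\gamma=1$ and weak log-majorization at $\gamma=0$.

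**Theorem D.** *Fix $0<|r|\le1$, $q>1$ and $\gamma\in\mathbb R$. With $Y,Z$ as in (7), the following are equivalent.*

1. *$\phi_\gamma(Z)\prec_w\phi_\gamma(Y)$ for all $n$, $m$, weights and tuples.*
2. *$\operatorname{Tr}\phi_\gamma(Z)\le\operatorname{Tr}\phi_\gamma(Y)$ for all $n$, $m$, weights and tuples.*
3. *Either $r<0$ and $\gamma\ge0$, or $r>0$ and $\gamma\ge1$.*

*In particular, for $0<|r|<1$, the relation $\phi_\gamma(P_r(\mathbf A))\prec_w\phi_\gamma(Q_r(\mathbf A))$ holds universally if and only if $\gamma\ge\max\{r,0\}$.*

**Method and credit.** We first prove Theorem B for $k=n$ (Section 3). We then obtain every $k$ by changing the inputs so that the lower part of the spectrum of $Z$ becomes flat (Section 4).

Taking the trace of (1) and finishing with the arithmetic–geometric mean inequality follows [T]. Combining a spectral truncation with Hansen's inequality is an idea that Liu and Cheng [LC] used for two-matrix trace inequalities, and a related truncation appears in [VND]. Hansen's inequality is also a main tool in [HSW1].

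## 2. Tools

### 2.1 Power means

We use the following known properties [LP, HSW1].

- **(P1)** If $A_j\le B_j$ for all $j$, then $P_r(\mathbf A)\le P_r(\mathbf B)$.
- **(P2)** $P_r((SA_jS^*)_j)=SP_r(\mathbf A)S^*$ for invertible $S$.
- **(P3)** If $0<t\le1$, $a,b>0$ and $a^tI\le\sum_jw_jA_j^t\le b^tI$, then $aI\le P_t(\mathbf A)\le bI$.
- **(P4)** If $0<t\le s\le1$, then $P_t(\mathbf A)\le P_s(\mathbf A)$ and $P_{-s}(\mathbf A)\le P_{-t}(\mathbf A)$.

We recall the short proofs. By inversion it suffices to treat positive orders. The map $F(X)=\sum_jw_j\,X\#_tA_j$ is order preserving in $X$ and in each $A_j$, and is homogeneous of degree $1-t$ in $X$. Hence it is a strict contraction for the complete Thompson metric, and its iterates converge to $P_t(\mathbf A)$ from any starting point. This gives (P1). Starting from $aI$ and $bI$ gives (P3). Uniqueness and the congruence invariance of $\#_t$ give (P2).

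For (P4), we may assume by (P2) that $P_s(\mathbf A)=I$, that is, $\sum_jw_jA_j^s=I$. The scalar inequality $x^t\le\frac ts x^s+1-\frac ts$ gives $\sum_jw_jA_j^t\le I$, and (P3) applies.

### 2.2 Matrix inequalities

Let $K,L>0$. We use four published inequalities.

**Araki–Lieb–Thirring** [Ar]. For $p\ge1$ and $a>0$,
$$\operatorname{Tr}(K^{1/2}LK^{1/2})^{pa}\le\operatorname{Tr}(K^{p/2}L^pK^{p/2})^a. \tag{8}$$
In particular,
$$\operatorname{Tr}K^sL^s\le\operatorname{Tr}(K^{1/2}LK^{1/2})^s\qquad(0<s\le1). \tag{9}$$

**Bebiano–Lemos–da Providência** [BLP] (this trace form is also stated in [LC, §2]). For $c\ge0$ and $0<t\le1$,
$$\operatorname{Tr}K^{c+t}L^t\le\operatorname{Tr}K^c(K^{1/2}LK^{1/2})^t. \tag{10}$$

**Furuta** [F]. If $L\le K$, $a,b\ge0$, $0<t\le1$ and $(a+b)t\le1+b$, then
$$(K^{b/2}L^aK^{b/2})^t\le K^{(a+b)t}. \tag{11}$$

**Hansen** [H]. If $0<R\le I$ and $q\ge1$, then
$$RLR\le(RL^qR)^{1/q}. \tag{12}$$

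We also use textbook results from [Bh]: the Löwner–Heinz inequality, Ky Fan's extremal principles, Cauchy interlacing, and the following facts.

- Increasing convex functions preserve $\prec_w$. In particular, $\prec_{w\log}$ implies $\prec_w$.
- $\lambda(KL)\prec_{w\log}(\lambda_i(K)\lambda_i(L))_i$ (Horn's inequality).
- $\operatorname{Tr}KL^{-1}\ge\sum_i\lambda_i(K)/\lambda_i(L)$.
- If $N$ is a Hermitian $2\times2$ block matrix and $f$ is convex on an interval containing its spectrum, then $\operatorname{Tr}f(N)\ge\operatorname{Tr}f(N_{11})+\operatorname{Tr}f(N_{22})$.
- The antisymmetric power $\wedge^k$ is multiplicative and commutes with real powers of positive definite matrices. Also $\lambda_1(\wedge^k(KL))=\prod_{i\le k}\lambda_i(KL)$.

Finally, the polar decomposition gives $(MM^*)^q=M(M^*M)^{q-1}M^*$ for invertible $M$. Taking $M=Y^{1/2}D^{1/2}$ with $Y,D>0$ yields
$$Y^{-1/2}(Y^{1/2}DY^{1/2})^qY^{-1/2}=D^{1/2}(D^{1/2}YD^{1/2})^{q-1}D^{1/2}. \tag{13}$$

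## 3. Two trace inequalities

Let $Y,Z$ be as in (7), and put $D_j=Y^{-1/2}A_jY^{-1/2}$. The defining equations of the two means are
$$\sum_jw_jD_j^r=I,\qquad\sum_jw_j(Z^{-q/2}A_j^qZ^{-q/2})^{r/q}=I. \tag{14}$$

**Proposition 1.** *For $0<|r|\le1$ and $q\ge1$,*
$$\operatorname{Tr}(Z^{-1/2}YZ^{-1/2})^r\le n.$$

*Proof.* Replacing $(r,\mathbf A)$ by $(-r,\mathbf A^{-1})$ replaces $Y$ and $Z$ by their inverses and leaves the assertion unchanged. So assume $r>0$.

Put $K=Y^{1/2}Z^{-1}Y^{1/2}$. Since $KD_j$ is similar to $Z^{-1}A_j$, the matrices $K^{1/2}D_jK^{1/2}$ and $Z^{-1/2}A_jZ^{-1/2}$ have the same eigenvalues. By (14), (8) and (9),
$$\begin{aligned}
n&=\sum_jw_j\operatorname{Tr}(Z^{-q/2}A_j^qZ^{-q/2})^{r/q}
\ \ge\ \sum_jw_j\operatorname{Tr}(Z^{-1/2}A_jZ^{-1/2})^r\\
&=\sum_jw_j\operatorname{Tr}(K^{1/2}D_jK^{1/2})^r
\ \ge\ \sum_jw_j\operatorname{Tr}K^rD_j^r\ =\ \operatorname{Tr}K^r.
\end{aligned}$$
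Finally, $K$ has the same eigenvalues as $Z^{-1/2}YZ^{-1/2}$. ∎

Proposition 1 is all that is needed for negative orders. For positive orders we need a Young-type inequality for three matrices.

**Lemma 2.** *Let $0<s\le1$ and $q>1$. Put $t=s/q$ and $\theta=s-t=(q-1)t\in(0,1)$. For arbitrary $D,Y,H>0$, let $E=D^{1/2}(D^{1/2}YD^{1/2})^{q-1}D^{1/2}$. Then*
$$\operatorname{Tr}H^{1-\theta}E^t\le\theta\operatorname{Tr}D^sY+(1-\theta)\operatorname{Tr}D^sH.$$

*Proof.* We first show that
$$\lambda_1(H^{1-\theta}E^t)\le\lambda_1(D^sY)^\theta\,\lambda_1(D^sH)^{1-\theta}. \tag{15}$$
Both sides are homogeneous of degree $\theta$ in $Y$ and of degree $1-\theta$ in $H$. We may therefore assume $\lambda_1(D^sY)=\lambda_1(D^sH)=1$. Then $Y\le D^{-s}$ and $H\le D^{-s}$, and so
$$L:=D^{1/2}YD^{1/2}\le D^{1-s}.$$

If $s<1$, apply (11) with $K=D^{1-s}$, $a=q-1$ and $b=1/(1-s)$. This is allowed because $(a+b)t=\theta+bt\le1+b$. It gives
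$$E^t\le D^{(1-s)\theta+t}=D^{s(1-\theta)}.$$
If $s=1$, then $L\le I$, so $E\le D$, and again $E^t\le D^t=D^{s(1-\theta)}$.

Since $D^s\le H^{-1}$, the Löwner–Heinz inequality gives $D^{s(1-\theta)}\le H^{-(1-\theta)}$. Hence $E^t\le H^{-(1-\theta)}$, which proves (15).

Now apply (15) to $\wedge^kD$, $\wedge^kY$ and $\wedge^kH$ for each $k$. We obtain
$$\lambda(H^{1-\theta}E^t)\prec_{w\log}\big(\lambda_i(D^sY)^\theta\,\lambda_i(D^sH)^{1-\theta}\big)_i.$$
This implies the corresponding inequality between the sums of the entries. The scalar inequality $x^\theta y^{1-\theta}\le\theta x+(1-\theta)y$ finishes the proof. ∎

**Proposition 3.** *For $0<r\le1$ and $q\ge1$, the matrices in (7) satisfy $\operatorname{Tr}Z\le\operatorname{Tr}Y$.*

*Proof.* The case $q=1$ is trivial. Let $q>1$, $t=r/q$ and $\theta=r-t$. Put $E_j=Y^{-1/2}A_j^qY^{-1/2}$. By (13),
$$E_j=D_j^{1/2}(D_j^{1/2}YD_j^{1/2})^{q-1}D_j^{1/2}.$$
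By (P2),
$$T:=P_t((E_j)_j)=Y^{-1/2}Z^qY^{-1/2}.$$
Let $H=T^{1/(q-1)}$, so that $T^t=H^\theta$.

We use, in turn, equation (1) for $T$, inequality (10) with $K=T$ and $c=(1-\theta)/(q-1)$, Lemma 2, and (14):
$$\begin{aligned}
\operatorname{Tr}H&=\sum_jw_j\operatorname{Tr}\big[H^{1-\theta}\,T^t\,(T^{-1/2}E_jT^{-1/2})^t\big]\\
&\le\sum_jw_j\operatorname{Tr}H^{1-\theta}E_j^t\\
&\le\sum_jw_j\big(\theta\operatorname{Tr}D_j^rY+(1-\theta)\operatorname{Tr}D_j^rH\big)\\
&=\theta\operatorname{Tr}Y+(1-\theta)\operatorname{Tr}H.
\end{aligned}$$
Since $\theta>0$, it follows that $\operatorname{Tr}H\le\operatorname{Tr}Y$.

Finally, $Z^q=Y^{1/2}H^{q-1}Y^{1/2}$. Horn's inequality gives $\lambda(Z)\prec_{w\log}(\lambda_i(Y)^{1/q}\lambda_i(H)^{1-1/q})_i$. Therefore
$$\operatorname{Tr}Z\le\tfrac1q\operatorname{Tr}Y+\big(1-\tfrac1q\big)\operatorname{Tr}H\le\operatorname{Tr}Y.\qquad∎$$

## 4. Truncation and the proof of Theorem B

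Fix $1\le k\le n$. Both $Y$ and $Z$ are homogeneous of degree one in $\mathbf A$, so we may assume $\lambda_k(Z)=1$. In an ordered orthonormal eigenbasis of $Z$,
$$Z=Z_1\oplus Z_2,\qquad Z_1=\operatorname{diag}(\lambda_1(Z),\dots,\lambda_k(Z))\ge I_k,\qquad Z_2\le I_{n-k}.$$
All blocks below refer to this decomposition. When $k=n$, the second block is absent.

**Lemma 4.** *Let $0<|r|\le1$ and $q\ge1$. There is a positive definite tuple $\widetilde{\mathbf A}$ such that $\widetilde Y=P_r(\widetilde{\mathbf A})$ and $\widetilde Z=P_{r/q}(\widetilde{\mathbf A}^q)^{1/q}$ satisfy*
$$\widetilde Z=Z_1\oplus I_{n-k},\qquad\widetilde Y_{11}\le Y_{11},\qquad\widetilde Y_{22}\le I_{n-k}.$$

*Proof.* Put
$$R=I_k\oplus Z_2^{q/2}\le I,\qquad\widetilde A_j=(R^{-1}A_j^qR^{-1})^{1/q}.$$
By (P2), $\widetilde Z^q=R^{-1}Z^qR^{-1}=Z_1^q\oplus I_{n-k}$. This is the first assertion.

By (12), $R\widetilde A_jR\le(R\widetilde A_j^qR)^{1/q}=A_j$. So (P1) and (P2) give $R\widetilde YR\le Y$. Taking upper left blocks gives $\widetilde Y_{11}\le Y_{11}$.

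For the last assertion, put $S=\widetilde Z^{-q/2}\le I$ and $B_j=(S\widetilde A_j^qS)^{1/q}$. Equation (1) for $\widetilde Z^q=P_{r/q}(\widetilde{\mathbf A}^q)$ reads $\sum_jw_jB_j^r=I$. By (1) again, this means $P_r(\mathbf B)=I$. By (12), $S\widetilde A_jS\le B_j$. So (P1) and (P2) give $S\widetilde YS\le I$. Since $S=Z_1^{-q/2}\oplus I_{n-k}$, taking lower right blocks gives $\widetilde Y_{22}\le I_{n-k}$. ∎

*Proof of Theorem B(a).* Write $r=-s$ with $0<s\le1$, and let $N=\widetilde Z^{-1/2}\widetilde Y\widetilde Z^{-1/2}$. By Lemma 4,
$$N_{11}\le Z_1^{-1/2}Y_{11}Z_1^{-1/2},\qquad N_{22}\le I_{n-k}.$$
Apply Proposition 1 to $\widetilde{\mathbf A}$. Since $x\mapsto x^{-s}$ is convex and decreasing,
$$n\ge\operatorname{Tr}N^{-s}\ge\operatorname{Tr}(N_{11})^{-s}+\operatorname{Tr}(N_{22})^{-s}\ge\operatorname{Tr}\big(Z_1^{1/2}(Y_{11})^{-1}Z_1^{1/2}\big)^s+(n-k).$$
Now use (9), the lower bound for $\operatorname{Tr}KL^{-1}$, and the interlacing inequality $\lambda_i(Y_{11})\le\lambda_i(Y)$:
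$$k\ge\operatorname{Tr}Z_1^s(Y_{11})^{-s}\ge\sum_{i=1}^k\left(\frac{\lambda_i(Z)}{\lambda_i(Y_{11})}\right)^s\ge\sum_{i=1}^k\left(\frac{\lambda_i(Z)}{\lambda_i(Y)}\right)^s.$$
The arithmetic–geometric mean inequality then gives $\prod_{i\le k}\lambda_i(Z)\le\prod_{i\le k}\lambda_i(Y)$. ∎

*Proof of Theorem B(b).* Apply Proposition 3 to $\widetilde{\mathbf A}$ and use Lemma 4:
$$\operatorname{Tr}Z_1+(n-k)=\operatorname{Tr}\widetilde Z\le\operatorname{Tr}\widetilde Y\le\operatorname{Tr}Y_{11}+(n-k).$$
By Ky Fan's maximum principle,
$$\sum_{i\le k}\lambda_i(Z)\le\operatorname{Tr}Y_{11}\le\sum_{i\le k}\lambda_i(Y).\qquad∎$$

## 5. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Put $s=|r|$. Apply Theorem B to the tuple $\mathbf A^s$, with order $r/s=\pm1$ and $q=1/s$. Since $P_1$ and $P_{-1}$ are the arithmetic and harmonic means, the two matrices in (7) become
$$Y=Q_r(\mathbf A)^s,\qquad Z=P_r(\mathbf A)^s. \tag{16}$$

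For $r>0$ this gives $P_r^r\prec_wQ_r^r$. Applying the increasing convex function $x^{1/r}$ gives $P_r\prec_wQ_r$, and (5) follows from Ky Fan's dominance theorem.

For $r<0$ it gives all of part (a) except the second relation in (6). To prove that relation, put $u_i=\lambda_i(Q_r)^{-s}$ and $v_i=\mu_i^{-s}$. Then $u_i$ is the $i$-th smallest eigenvalue of $\sum_jw_jA_j^{-s}$, and $v_i$ is the weighted average of the $i$-th smallest eigenvalues of the $A_j^{-s}$. Ky Fan's minimum principle gives $\sum_{i\le l}(v_i-u_i)\le0$ for every $l$. The sequence $1/u_i$ is positive and nonincreasing, so summation by parts yields
$$s\sum_{i\le k}\log\frac{\lambda_i(Q_r)}{\mu_i}=\sum_{i\le k}\log\frac{v_i}{u_i}\le\sum_{i\le k}\frac{v_i-u_i}{u_i}\le0.\qquad∎$$

*Proof of Corollary C.* Let $q=b/a\ge1$. By (P4), $P_r(\mathbf A^b)\le P_{r/q}(\mathbf A^b)$. Hence
$$\lambda_i\big(P_r(\mathbf A^b)^{1/q}\big)\le\lambda_i\big(P_{r/q}(\mathbf A^b)^{1/q}\big)\quad\text{for every }i.$$
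Theorem B(a), applied to $\mathbf A^a$, gives $P_{r/q}(\mathbf A^b)^{1/q}\prec_{w\log}P_r(\mathbf A^a)$. Combining these and raising to the power $1/a$ gives (4). ∎

**Remark (probability measures).** Let $j$ range over a probability space, and let $j\mapsto A_j$ be measurable with $\delta I\le A_j\le\delta^{-1}I$ for some $\delta>0$. Replace $\sum_jw_j$ by the integral. The contraction argument of §2.1 gives existence, uniqueness and (P1)–(P4) in this setting. Sections 3–5 use only these facts and the linearity and positivity of the average. So Theorems A and B and Corollary C hold, with the same proofs, for compactly supported probability measures on the positive definite cone. This includes the extension of (2) suggested in [T].

## 6. Optimality: proof of Theorem D

One family of examples gives both thresholds.

**Lemma 5.** *Let $0<s\le1$, $q>1$, $Y=\operatorname{diag}(y_1,\dots,y_n)>0$ and $\bar y=\frac1n\sum_iy_i$. Take $m=n$ and equal weights. There are positive definite tuples $\mathbf A_\varepsilon$, $0<\varepsilon<1$, such that*
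$$P_s(\mathbf A_\varepsilon)=Y,\qquad\lim_{\varepsilon\to0}P_{s/q}(\mathbf A_\varepsilon^q)^{1/q}=\bar y^{\,1-1/q}\,Y^{1/q}.$$

*Proof.* Let $\Pi_1,\dots,\Pi_n$ be the rank-one projections onto the discrete Fourier basis. Then $\sum_j\Pi_j=I$ and $\Pi_jY\Pi_j=\bar y\,\Pi_j$. Put
$$D_j=\big((1-\varepsilon)n\Pi_j+\varepsilon I\big)^{1/s},\qquad A_{\varepsilon,j}=Y^{1/2}D_jY^{1/2}.$$
Since $\frac1n\sum_jD_j^s=I$, we have $P_s(\mathbf A_\varepsilon)=Y$.

Let $t=s/q$ and $E_j=Y^{-1/2}A_{\varepsilon,j}^qY^{-1/2}$. Positive powers are continuous on positive semidefinite matrices, so (13) gives $E_j\to n^{q/s}\bar y^{\,q-1}\Pi_j$ as $\varepsilon\to0$. Hence
$$\frac1n\sum_jE_j^t\to\bar y^{\,(q-1)t}I.$$
By (P3), $P_t((E_j)_j)\to\bar y^{\,q-1}I$. By (P2), $P_t(\mathbf A_\varepsilon^q)\to\bar y^{\,q-1}Y$. ∎

*Proof of Theorem D.* Statement 3 implies statement 1 by Theorem B. Indeed, $\phi_\gamma\circ\exp$ is increasing and convex for $\gamma\ge0$, and $\phi_\gamma$ is increasing and convex for $\gamma\ge1$. Statement 1 trivially implies statement 2. Now assume statement 2.

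*Suppose $r>0$ and $\gamma<1$.* Use Lemma 5 with $s=r$ and $y=(n+1,1,\dots,1)$, so that $\bar y=2$. Every eigenvalue of the limit matrix is at least $2^{1-1/q}$. Thus statement 2 gives
$$n\,\phi_\gamma(2^{1-1/q})\le\phi_\gamma(n+1)\qquad\text{for all }n.$$
The left side is a positive constant times $n$, while the right side is $o(n)$. This is a contradiction.

*Suppose $r<0$ and $\gamma=-c<0$.* Use Lemma 5 with $s=-r$, $n=2$ and $y=(1,\delta)$, and apply statement 2 to $\mathbf A_\varepsilon^{-1}$. The two means of this tuple are the inverses of those in the lemma, and $\phi_{-c}(1/x)=(1-x^c)/c$. Letting $\varepsilon\to0$ gives
$$\Big(\frac{1+\delta}2\Big)^{c(1-1/q)}\big(1+\delta^{c/q}\big)\ge1+\delta^c.$$
As $\delta\to0$, this becomes $2^{-c(1-1/q)}\ge1$, which is false.

This proves the equivalence. The last assertion of the theorem follows by applying the equivalence with order $\pm1$ and $q=1/|r|>1$, using (16) and the identity $\phi_\gamma(x^s)=s\,\phi_{\gamma s}(x)$. ∎
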